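\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{Local equations of group-based models over arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tree and a finite group $G$ determine a toric variety $X$, which for abelian $G$ is the variety of a phylogenetic group-based model. In the abelian case, Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek proved that $X$ is a complete intersection of binomials of degree at most $|G|$ in the dense torus $U$ of the ambient space. We remove the commutativity hypothesis. For every tree and all but finitely many finite groups, $X$ is a complete intersection in $U$ of binomials of degree at most $2\sqrt{\log_2|G|}+2$, and this is sharp up to an additive constant. For a given group, the degree is governed by the genus of the surfaces needed to generate the Schur multiplier. In particular, for a trivalent tree, quartics define $X$ in $U$ if and only if the Bogomolov multiplier of $G$ vanishes. For abelian groups we determine the whole optimal sequence of degrees.
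\end{abstract}
\maketitle

\section{Introduction}

In a group-based model of evolution, the states of a Markov process on a tree $T$ are the elements of a finite abelian group $G$. In Fourier coordinates, the closure of the set of distributions at the leaves is a toric variety $X$. The polynomials vanishing on it are called \emph{phylogenetic invariants}. Sturmfels and Sullivant conjectured that they are generated in degree at most $|G|$ \cite[Conjecture 29]{SS}. This bound holds for $\Z_2$, $\Z_3$ and $\Z_2\times\Z_2$ \cite{SS,Mi,MV19}, and every abelian group admits some bound independent of the tree \cite{MV17}.

Sturmfels and Sullivant also pointed out that the same toric construction makes sense for any finite group. They found that $\mathfrak S_3$ requires generators of degree at least $8$, and they asked for the group-theoretic meaning of the degree. For nonabelian $G$, this toric variety is our object of study. It differs from the variety of a Markov model with nonabelian symmetry, for which local equations are given in \cite{CFM2}.

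Let $U$ be the open subset of the projective space where no coordinate vanishes. Our starting point is the following theorem of Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek.

\begin{thm}[{\cite[Theorem 6.1]{CFM}}]\label{thm:old}
If $G=\Z_{a_1}\times\dots\times\Z_{a_k}$, then for every tree $X$ is a complete intersection in $U$ of invariants of degree at most $\max(3,a_1,\dots,a_k)$.
\end{thm}

We extend this theorem to arbitrary finite groups and answer the question of Sturmfels and Sullivant on $U$. Let $\gamma(G)$ be the least integer such that the Schur multiplier $H_2(G,\Z)$ is generated by classes of surfaces of genus at most $\gamma(G)$. Let $\nu$ be the smallest valency of an interior node of $T$. Take $D\geq4$ if $\nu=3$, and $D\geq2$ if $\nu\geq4$. Theorem \ref{thm:main} states that the invariants of degree at most $D$ define $X$ in $U$ if and only if
\[
(\nu-2)(D-1)\geq 2\gamma(G).
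\]
Moreover, apart from finitely many nonabelian groups, the same inequality makes $X$ a complete intersection in $U$ of binomials of degree at most $D$. It follows that the worst degree is $2\sqrt{\log_2|G|}+O(1)$ (Corollary \ref{cor:growth}).

For abelian groups we find the optimal degree of every equation. If $T$ has $t$ trivalent nodes, exactly $t(|G|-1)(|G|-2)$ cubics are needed, and all the other equations of the complete intersection can be quadrics (Theorem \ref{thm:abelian}).

The main difficulty is that a complete intersection of binomials corresponds to a \emph{basis} of a lattice, and a generating set need not contain one. We show that a basis can be computed from low degree generators by few additions. Each addition is then carried out by equations of low degree, with the help of coordinates that have not yet been used.

Section 2 fixes the notation and introduces $\gamma(G)$. Section 3 treats the tripod, first for abelian and then for arbitrary groups. Sections 4 and 5 deal with joins of trees and with claw trees. The main results are assembled in Section 6. Two auxiliary statements are proved in the Appendix.

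\section{Group-based models}

\subsection{Preliminaries}
Let $G$ be a finite group of order $\g\geq2$. All trees are drawn in the plane and have at least one interior node. Interior nodes have valency at least $3$. The drawing is irrelevant when $G$ is abelian.

\begin{df}[Flows, the variety $X$]
A \emph{flow} on $T$ assigns an element $f(e)\in G$ to each oriented edge, subject to two conditions. Opposite orientations receive inverse elements. If $e_1,\dots,e_n$ are the edges leaving an interior node, in cyclic order, then $f(e_1)\cdots f(e_n)=1$. Let $\F=\F(T)$ be the set of flows, and fix an orientation of each edge. The projective variety $X$ is the closure of the image of the monomial map $x_f=\prod_e y_{e,f(e)}$, $f\in\F$.
\end{df}

\begin{df}[Relations]
A \emph{relation} is a vector $r=\sum r_ff\in\Z^{\F}$ such that $\sum_{f(e)=a}r_f=0$ for each edge $e$ and each $a\in G$. Its binomial is $\prod_{r_f>0}x_f^{r_f}-\prod_{r_f<0}x_f^{-r_f}$, and its \emph{degree} is the degree of this binomial. The relations form a lattice $L=L(T)$. We write $L_{\leq D}$ for the sublattice generated by the relations of degree at most $D$, and $L[W]$ for the lattice of relations supported on $W\subset\F$.
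\end{df}

The \emph{norm} of an integer vector is the sum of the absolute values of its entries. We use the following standard facts; see \cite[Chapter 4]{St} and \cite[Section 2]{ES}.
\begin{enumerate}
\item The codimension of $X$ is the rank of $L$.
\item The binomials of any generating set of a sublattice $L'\subset L$ define in $U$ a reduced subgroup $V(L')$ of codimension $\rank L'$. It equals $X\cap U$ if and only if $L'=L$. If $L'$ has finite index, then $V(L')$ is a disjoint union of $[L:L']$ translates of $X\cap U$.
\item The invariants of degree at most $D$ define $V(L_{\leq D})$ in $U$.
\end{enumerate}
Thus a basis of $L$ presents $X$ as a complete intersection of binomials in $U$. For abelian $G$ and a tree with $\mathfrak e$ edges, $\dim X=(\g-1)\mathfrak e$ by \cite[Section 2.2]{CFM}.

We say that a relation $r$ \emph{derives} a flow $f\notin W$ from $W$ if it is supported on $W\cup\{f\}$ and $r_f=\pm1$. In this case
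\begin{equation}\label{eq:derive}
L[W\cup\{f\}]=L[W]\oplus\Z r .
\end{equation}
A \emph{seed} is a set of $\dim X+1$ flows from which all the others can be derived one after another.

\begin{lem}\label{lem:seed}
The relations used to derive all flows from a seed $B$ form a basis of $L$. Their binomials generate the ideal of $X$ on $U_B=\{x_b\neq0\text{ for all }b\in B\}\supset U$.
\end{lem}
\begin{proof}
There are $\codim X=\rank L$ such relations, so \eqref{eq:derive} gives $L[B]=0$ and the first claim. The binomial deriving $f$ is $\pm(x_fm-m')$, where $m,m'$ are monomials in earlier variables. By induction, every variable is a unit in the quotient of $\C[x_f:f\in\F][x_b^{-1}:b\in B]$ by these binomials. Hence the subscheme of $U_B$ that they define lies in $U$, where it equals $X\cap U$. It also contains $X\cap U_B$.
\end{proof}

\subsection{The genus filtration of the Schur multiplier}
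Let $H_2(G)=H_2(BG,\Z)$, a finite abelian group. If $\Sigma$ is a closed connected oriented surface, a homomorphism $\pi_1(\Sigma)\to G$ gives a map $\Sigma\to BG$, and hence a class in $H_2(G)$. Every class arises in this way.

\begin{df}[$H^{(k)}$, $\gamma(G)$]
Let $H^{(k)}(G)\subset H_2(G)$ be the subgroup generated by the classes of surfaces of genus at most $k$. Let $\gamma(G)$ be the least $k\geq0$ with $H^{(k)}(G)=H_2(G)$.
\end{df}

We have $H^{(0)}(G)=0$. The quotient $H_2(G)/H^{(1)}(G)$ is the homological form of the \emph{Bogomolov multiplier} $B_0(G)$, an obstruction to Noether's rationality problem; see \cite{Mo,SaSe}.

\begin{prop}\label{prop:gamma}
Every $G$ satisfies $2\gamma(G)+1<2\sqrt{\log_2\g}+2$. For each $s\geq1$ there is a group of order $2^{s^2+2s-1}$ with $\gamma(G)\geq s$.
\end{prop}

The proof is given in the Appendix.

\section{Complete intersection for the tripod}

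Let $L_n$ be the lattice of relations of the claw tree with $n$ leaves. For the tripod, $n=3$, we write $[a,u]$ for the flow $(a,u,(au)^{-1})$.

\begin{rem}\label{rem:noquadrics}
No nonzero element of $L_3$ has degree at most $2$. Indeed, a flow on the positive side would agree on two of the three edges with a flow on the negative side, and the two would be equal.
\end{rem}

\subsection{Abelian group}
Write $G=\Z_{m_1}\times\dots\times\Z_{m_k}$ additively, with $m_i\geq2$ and standard generators $t_1,\dots,t_k$. Let $G_i$ be generated by $t_1,\dots,t_i$. For $c=\sum c_it_i$ with $0\leq c_i<m_i$, put $|c|=\sum c_i$. For $c\neq0$, let $t(c)$ be the last $t_i$ with $c_i\neq0$.

If $u,v$ are distinct and nonzero, then
\begin{equation}\label{eq:cubic}
[a+v,u]+[a,v]+[a+u,0]-[a+u,v]-[a,u]-[a+v,0]
\end{equation}
is a cubic relation among six distinct flows. Cubics of this shape are used for products of groups in \cite[Section 3.2]{CFM}. With $c=a+v$, it derives $[c,u]$ from $[c-v,u]$, $[c-v,v]$, $[c-v+u,v]$ and the flows $[\,\cdot\,,0]$. We call this step \emph{sliding along $v$}.

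Let $B_3$ consist of all flows $[a,0]$ and $[0,u]$, together with the flows $[c,t_i]$ such that $c\in G_i$ and either $c_i\neq m_i-1$ or $c=-t_i$.

\begin{prop}\label{prop:abtripod}
The set $B_3$ is a seed, and all other flows are derived from it by cubics \eqref{eq:cubic}.
\end{prop}
\begin{proof}
For each $i$, the set $B_3$ has $|G_i|-|G_{i-1}|$ flows $[c,t_i]$ with $c\neq0$. Hence $|B_3|=3\g-2=\dim X+1$.

We obtain all $[c,t_l]$ with $c\in G_i$ and $l\leq i$ by induction on $i$. First take $l<i$ and $c\in G_i\setminus G_{i-1}$, in order of increasing $c_i$, and slide along $t_i$. This uses $[c-t_i,t_l]$, which is already known, and $[c-t_i,t_i]$ and $[c-t_i+t_l,t_i]$, which lie in $B_3$. The flows still missing are $[b-t_i,t_i]$ with $0\neq b\in G_{i-1}$. Take them in order of increasing $|b|$ and slide along $v=t(b)$. This uses the known flow $[b-v-t_i,t_i]$ and two flows $[c,t_l]$ with $c\in G_i$ and $l<i$.

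Finally, for $u\notin\{0,t_1,\dots,t_k\}$ and $c\neq 0$, derive $[c,u]$ in order of increasing $|c|$ by sliding along $t(c)$.
\end{proof}

\subsection{Arbitrary group}
We return to multiplicative notation. Put $\la x,y\ra=[x,x^{-1}y]=(x,x^{-1}y,y^{-1})$. The group ring $\Z G$ acts on $\Z^\F$ by $p\la x,y\ra=\la px,py\ra$.

\begin{df}[Basic quartics]
Let $\tau(x,y,z)=\la x,y\ra+\la y,z\ra-\la x,z\ra-\la y,y\ra$. A \emph{basic quartic} is a vector $(p-q)\tau(x,y,z)$ with $p,q,x,y,z\in G$.
\end{df}

The values of $\tau$ cancel on the first and third edges, and the action does not change the values on the second edge. So a basic quartic is a relation of degree at most $4$. It is zero if $x=y$ or $y=z$, and its negative is again a basic quartic. Expanding both sides gives
\begin{equation}\label{eq:tetra}
\tau(x,y,z)-\tau(y,z,w)=\tau(x,y,w)-\tau(x,z,w).
\end{equation}

Recall that $H_2(G)$ is computed by the normalized bar complex. Its $2$-chains are generated by symbols $(a|u)$, with $(a|1)=(1|u)=0$, and
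\[
\partial(a|u)=(a)+(u)-(au),\qquad \partial(a|u|v)=(u|v)-(au|v)+(a|uv)-(a|u),
\]
where $(1)=0$.

\begin{prop}\label{prop:eta}
The assignment $[a,u]\mapsto(a|u)$ induces a surjection $\eta:L_3\to H_2(G)$ whose kernel is generated by the basic quartics. The rank of $L_3$ is $(\g-1)(\g-2)$.
\end{prop}
\begin{proof}
A relation is sent to a $2$-cycle. No nonzero relation is supported on the flows $[a,1]$ and $[1,u]$. A cycle $\sum z_{a,u}(a|u)$ is the image of the relation $\sum z_{a,u}([a,u]-[a,1]-[1,u]+[1,1])$. Hence $L_3$ is isomorphic to the group of $2$-cycles. As $H_1(G)$ is finite, its rank is $(\g-1)^2-(\g-1)$.

Under this isomorphism, $\partial(a|u|v)$ corresponds to $(1-a)\tau(1,u,uv)$. Every basic quartic is a difference of two such relations, since $(p-q)\tau(x,y,z)=(px-qx)\tau(1,x^{-1}y,x^{-1}z)$.
\end{proof}

We now pass from generators to a basis. Put $\lambda=2\log_2\g$. All thresholds and implied constants below are absolute, and $\tilde O(\g)$ means $O(\g\log^c\g)$ for some constant $c$.

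\begin{prop}\label{prop:key}
Let $\g$ be sufficiently large. Let $w_1,\dots,w_h$ be a basis of a direct summand of $L_3$, such that the classes $\eta(w_j)$ generate $H_2(G)$. Assume that $h$ and the norms of the $w_j$ are at most $\lambda^2$. Then $w_1,\dots,w_h$ can be completed to a basis of $L_3$ by basic quartics.
\end{prop}

The proof rests on two lemmas. The first is arithmetic and is proved in the Appendix.

\begin{lem}\label{lem:cheap}
Let $k$ be sufficiently large and $h\leq k$. Let $\Lambda\subset\Z^N$ be generated by vectors $w_1,\dots,w_h,o_1,\dots,o_k$ of norm at most $k$, where the $w_j$ are a basis of a direct summand of $\Lambda$. Then the $w_j$ can be completed to a basis of $\Lambda$ by vectors that are computed from $o_1,\dots,o_k$ with a total of $O(k\log^3k)$ additions and subtractions. Intermediate results may be reused.
\end{lem}

The second lemma performs one addition within the class of basic quartics. The use of auxiliary variables for this purpose is in the spirit of Higman's linearization trick. We need some preparation.

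There is a set $S\subset G\setminus\{1\}$ with $|S|\leq\lambda$ such that each element of $G$ is a product of at most $\lambda$ elements of $S$. This is the doubling argument of \cite{BS}. Take a maximal sequence $c_1,\dots,c_m$ for which the $2^m$ products $c_1^{\epsilon_1}\cdots c_m^{\epsilon_m}$, $\epsilon_i\in\{0,1\}$, are distinct, and let $K$ be the set of these products. By maximality $Kc$ meets $K$ for each $c\in G$. So $G=K^{-1}K$, and $S=\{c_i^{\pm1}\}$ works. The \emph{length} of an element is its word length with respect to $S$. Set
\[
B=\{[a,u]: a=1\text{ or }u\in S\cup\{1\}\},\qquad |B|=O(\g\log \g).
\]
For $u\notin S\cup\{1\}$, fix a factorization $u=u^-s$ with $s\in S$ and $u^-$ shorter than $u$. For $f=[a,u]\notin B$ put $f^-=[a,u^-]$. Then
\begin{equation}\label{eq:rho}
\rho_f:=(1-a)\tau(1,u^-,u)=f-f^-+(\text{a combination of flows in }B).
\end{equation}

Let $C(f)$ consist of $f,f^-,(f^-)^-,\dots$, stopping just before $B$ is reached; it is empty for $f\in B$. It has at most $\lambda$ elements, all with the same first coordinate. Call $W\supset B$ \emph{closed} if $C(f)\subset W$ for each $f\in W$. For closed sets $W\subset W'$, call $W'$ an \emph{extension of $W$ by $\R$} if $\R$ is a list of basic quartics that derive the flows of $W'\setminus W$ one after another. By \eqref{eq:derive}, $\R$ is then a basis of a complement of $L[W]$ in $L[W']$. Every closed $W'\supset W$ is an extension of $W$: use the relations $\rho_f$ in order of increasing length of the second coordinate.

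We are also free to prescribe one of the relations.

\begin{quote}
$(*)$ Let $W$ be closed, and let $r$ be a basic quartic whose eight flows are distinct and not all in $W$. Let $W'$ be the union of $W$ and the sets $C(f)$ for these eight flows. Then $W'$ is an extension of $W$ by a list containing $r$.
\end{quote}
Indeed, among the flows of $r$ outside $W$, choose $f$ with the longest second coordinate. Then $W'\setminus\{f\}$ is closed, and $r$ derives $f$ from it.

\begin{lem}\label{lem:add}
Let $\g$ be sufficiently large, and let $W$ be closed with $|W|\leq\g^2/100$. For any basic quartics $o,o'$ there is an extension of $W$ by a list $\R$ of length $O(\log\g)$ such that $o+o'$ is congruent to a basic quartic modulo the span of $\R$.
\end{lem}
\begin{proof}
Choose $\omega,\xi,\zeta,a_0,\dots,a_6,b_1,\dots,b_6\in G$ independently and uniformly at random. We call these symbols \emph{variables}, and we call fixed elements of $G$ \emph{constants}. Apply \eqref{eq:tetra} with $w=\omega$ and discard the terms whose first two arguments agree. This gives $o+o'=e_1+\dots+e_m$ with $m\leq6$, where each $e_j$ has the form $(p-q)\tau(x,y,\omega)$ for constants $p,q,x,y$ with $x\neq y$.

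For $j=1,\dots,m$ in turn, take the constants of $e_j$, write $a=a_{j-1}$ and $b=b_j$, and list seven basic quartics:
\begin{align*}
&(1)\ (b-p)\tau(x,y,\omega), &&(2)\ (a-q)\tau(x,y,\omega),\\
&(3)\ (b-a)\tau(x,y,\xi), &&(4)\ (b-a)\tau(x,\omega,\xi),\\
&(5)\ (b-a)\tau(y,\omega,\zeta), &&(6)\ (b-a)\tau(y,\xi,\zeta),\\
&(7)\ (a_j-b)\tau(\omega,\xi,\zeta).
\end{align*}
Modulo these, \eqref{eq:tetra} gives
\[
e_j\equiv(b-a)\tau(x,y,\omega)\equiv(b-a)\tau(y,\omega,\xi)\equiv(b-a)\tau(\omega,\xi,\zeta)\equiv(a_j-a_{j-1})\tau(\omega,\xi,\zeta).
\]
Summing over $j$, we get $o+o'\equiv(a_m-a_0)\tau(\omega,\xi,\zeta)$. It remains to show that, with positive probability, $(*)$ applies to the $7m\leq42$ listed quartics in succession. Each application adds at most $8\lambda$ flows.

Each listed quartic is written as $(P-Q)\tau(A,Y,Z)$, where $P$ and $Z$ are variables that occur only once in the expression. Its eight flows are distinct as soon as $A\neq Y$, $Y\neq Z$ and $\{PA,PY\}\cap\{QA,QY\}=\emptyset$. This fails with probability $O(1/\g)$.

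Mark the term $P\la Y,Z\ra$. In the seven cases the marked terms are
\[
b\la y,\omega\ra,\quad a\la y,\omega\ra,\quad b\la y,\xi\ra,\quad b\la\omega,\xi\ra,\quad b\la\omega,\zeta\ra,\quad b\la\xi,\zeta\ra,\quad a_j\la\xi,\zeta\ra .
\]
As a formal expression, each differs from all terms of the earlier quartics in the list. For (2), note that $a$ can have appeared only in item (7) for $j-1$, where the last symbol of each term is $\xi$ or $\zeta$. The other cases are immediate.

The marked flow is uniformly distributed over all $\g^2$ flows, so it lies in $W$ with probability at most $1/100$. Let $f'=P'\la Y',Z'\ra$ be a term of an earlier quartic. If $(P',Y')$ and $(P,Y)$ differ formally, then the first coordinates $P'Y'$ and $PY$ agree with probability at most $1/\g$. Otherwise the variable $Z$ does not occur in $f'$, and the marked flow takes $\g$ distinct values as $Z$ varies. In both cases the marked flow lies in $C(f')$ with probability at most $\lambda/\g$.

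The total probability of failure is thus at most $42/100+O(\lambda/\g)$, which is less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textsc{1st step.} We find a closed set $W_0$ of size $\tilde O(\g)$ such that $L[W_0]$ is generated by the $w_j$ and $\tilde O(\g)$ basic quartics.

We have $L_3=L[B]\oplus\bigoplus_{f\notin B}\Z\rho_f$. By \eqref{eq:rho}, the projection $\theta$ onto $L[B]$ multiplies norms by at most $1+8\lambda$. By Proposition \ref{prop:eta}, $L[B]$ is generated by the images under $\theta$ of the $w_j$ and of the basic quartics. These images have norm $O(\lambda^3)$. A maximal independent family of them has at most $|B|$ members. By Hadamard's inequality, it spans a sublattice of index at most $O(\lambda^3)^{|B|}$. Each further generator outside the current sublattice at least halves the index. Therefore the images of the $w_j$ and of $\tilde O(\g)$ basic quartics generate $L[B]$.

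Let $W_0$ be the smallest closed set containing the supports of these quartics and of the $w_j$. Together with the $\rho_f$ for $f\in W_0\setminus B$, they generate $L[W_0]$, as required.

\textsc{2nd step.} Repeating generators if necessary, we may assume that there are at least $\g$ basic quartics among them. Lemma \ref{lem:cheap} gives a basis $w_1,\dots,w_h,z_1,\dots,z_l$ of $L[W_0]$, where the $z_i$ are computed from basic quartics by $\tilde O(\g)$ additions and subtractions.

Starting from $W_0$, apply Lemma \ref{lem:add} once for each operation. The closed sets that occur have size $\tilde O(\g)$, which is at most $\g^2/100$ for large $\g$. By induction, each computed vector is congruent to a basic quartic modulo the relations introduced so far. Finally, extend the last closed set to $\F$.

Now $\F$ is an extension of $W_0$ by a list $\R$, so the $w_j$, the $z_i$ and $\R$ form a basis of $L_3$. It remains a basis when each $z_i$ is replaced by a basic quartic congruent to it modulo the span of $\R$.
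\end{proof}

\section{Complete intersection for joins of trees}

The construction in this section is that of \cite[Section 4]{CFM}. We record it for arbitrary groups, in the form of a direct sum.

A \emph{path flow} takes a constant value along the oriented path between two leaves, and the value $1$ elsewhere. Cut $T$ into trees $T_1,T_2$ that share one interior edge $\varepsilon$ of $T$. A flow on $T$ is a pair $f_1\star f_2$ of flows that agree on $\varepsilon$. Choose a leaf $l_i$ of $T_i$ not on $\varepsilon$. Let $p_i(c)$ be the path flow on $T_i$ between $\varepsilon$ and $l_i$ with value $c$ on $\varepsilon$. Define
\[
E_1f_1=f_1\star p_2(f_1(\varepsilon)),\qquad E_2f_2=p_1(f_2(\varepsilon))\star f_2 .
\]
For $f=f_1\star f_2$ with value $c$ on $\varepsilon$, put
\[
q_f=f+p_1(c)\star p_2(c)-E_1f_1-E_2f_2 .
\]
This is zero if $f\in E_1\F(T_1)\cup E_2\F(T_2)$. Otherwise it is a quadratic relation deriving $f$ from that set. So the nonzero $q_f$ are a basis of the lattice $Q$ that they span.

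\begin{lem}\label{lem:join}
We have $L(T)=E_1L(T_1)\oplus E_2L(T_2)\oplus Q$. For $D\geq2$,
\[
L(T)/L(T)_{\leq D}\simeq L(T_1)/L(T_1)_{\leq D}\oplus L(T_2)/L(T_2)_{\leq D}.
\]
\end{lem}
\begin{proof}
Let $R_i$ denote restriction of flows to $T_i$. Both $E_i$ and $R_i$ send relations to relations, without increasing the degree. On relations, $R_iE_i$ is the identity and $R_1E_2=R_2E_1=0$. Also $R_iQ=0$. Hence the sum is direct. For $r\in L(T)$ we have $r=E_1R_1r+E_2R_2r+\sum r_fq_f$, because the terms $p_1(c)\star p_2(c)$ cancel. Both claims follow.
\end{proof}

Call a seed \emph{linked} if every leaf has a partner leaf such that all $\g$ path flows between the two lie in the seed.

\begin{lem}\label{lem:linked}
Let $G$ be abelian, and let $B'$ and $B''$ be linked seeds for $T_1$ and $T_2$. Take for $l_i$ the partner of the leaf of $T_i$ on $\varepsilon$. Then $E_1B'\cup E_2B''$ is a linked seed for $T$. The other flows are derived by the images of the relations used for $T_1$ and $T_2$, followed by the nonzero $q_f$.
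\end{lem}
\begin{proof}
The sets $E_1\F(T_1)$ and $E_2\F(T_2)$ meet in the $\g$ flows $p_1(c)\star p_2(c)$, which lie in both $E_1B'$ and $E_2B''$. So the stated relations derive every remaining flow exactly once. If $T_i$ has $\mathfrak e_i$ edges, the union has $|B'|+|B''|-\g=(\g-1)(\mathfrak e_1+\mathfrak e_2-1)+1$ elements, which is $\dim X+1$. It is linked because $E_i$ sends path flows to path flows.
\end{proof}

\section{Complete intersection for claw trees}

\subsection{Reduction to the tripod}
We write a flow on the claw with $n$ leaves as $[a,u_1,\dots,u_{n-2}]$, omitting its last value, and we put $b_i=au_1\cdots u_i$. Identifying $[a,\uu]$ with $[a,\uu,1]$ gives inclusions $L_3\subset L_4\subset\cdots$. Define a linear map $\pi$ by
\begin{equation}\label{eq:pi}
\pi[a,u_1,\dots,u_{n-2}]=[a,u_1]+\sum_{i=2}^{n-2}\big([b_{i-1},u_i]-[b_{i-1},1]\big).
\end{equation}

\begin{lem}\label{lem:claw}
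The map $\pi$ is a projection of $L_n$ onto $L_3$, and its kernel has a basis of quadratic relations. If $n\geq4$, every basic quartic is the image of a relation of degree at most $2$.
\end{lem}
\begin{proof}
On the claw with $n+1$ leaves, let $W$ consist of the flows $[a,\uu,1]$ and $[1,\one,v]$, where $\uu\in G^{n-2}$ and $\one=(1,\dots,1)$. Each value $v\neq1$ on the new edge is taken by only one flow of $W$, so $L[W]=L_n$. The other flows are derived by the quadrics
\begin{align}
&[a,\one,v]+[1,v]-[a,v]-[1,\one,v] &&(a\neq1,\ v\neq1),\label{eq:q1}\\
&[a,\uu,v]+[b,1]-[a,\uu]-[b,\one,v] &&(\uu\neq\one,\ v\neq1),\label{eq:q2}
\end{align}
where $b=b_{n-2}$. Hence these quadrics are a basis of a complement of $L_n$ in $L_{n+1}$. Both expressions vanish in the excluded cases. So modulo the quadrics, every flow satisfies
\[
[a,\uu,v]\equiv[a,\uu]+[b,v]-[b,1]+\big([1,\one,v]-[1,v]\big).
\]
The term in parentheses depends only on $v$ and cancels in any relation. The first claim follows by induction on $n$.

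For the second claim, $[p,u,v]-[p,uv,1]-[q,u,v]+[q,uv,1]$ is a relation, and its image is $(p-q)\tau(1,u,uv)$.
\end{proof}

\begin{prop}\label{prop:abclaw}
If $G$ is abelian and $n\geq4$, the claw with $n$ leaves has a linked seed from which all flows are derived by quadrics.
\end{prop}
\begin{proof}
We use additive notation. For $n=4$, take $B_3$ together with the flows $[0,0,v]$, $v\neq0$. These are $4\g-3$ flows. We follow the derivation of Proposition \ref{prop:abtripod}, making sure that $[a,u,0]$ and $[a,0,u]$ are both known whenever $[a,u]$ is known on the tripod. At the start this is arranged by \eqref{eq:q1}.

Suppose that the next step on the tripod derives $[a+v,u]$ by \eqref{eq:cubic}. First derive $[a,u,v]$ by \eqref{eq:q2}. This flow is new, since each triple $(a,u,v)$ is used at most once. Next derive $[a+v,u,0]$ by the quadric
\[
[a,u,v]+[a+v,0,0]-[a,0,v]-[a+v,u,0].
\]
Then derive $[a+v,0,u]$ by \eqref{eq:q1}; here $a+v\neq0$ because $[a+v,u]\notin B_3$. When the tripod is exhausted, derive the remaining flows by \eqref{eq:q2}.

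To pass from $n$ to $n+1$, add $\g-1$ flows to the seed as in the proof of Lemma \ref{lem:claw}. Like $B_3$, these seeds contain all path flows ending at the last leaf, so they are linked.
\end{proof}

\subsection{Relations and surfaces}
Surfaces are a familiar tool in the study of latin trades; see for instance \cite{CW}. We use the following version.

Take $d$ positive and $d$ negative $n$-gons. Number their corners by $\Z_n$, and let side $i$ run from corner $i-1$ to corner $i$. Given permutations $\beta_i\in\mathfrak S_d$ for $i\in\Z_n$, glue side $i$ of the $k$-th positive polygon to side $i$ of the $\beta_i(k)$-th negative one. The result is a closed oriented surface $\Sigma$, whose vertices and edges have types in $\Z_n$. The vertices of type $i$ correspond to the cycles of $\sigma_i=\beta_i^{-1}\beta_{i+1}$. Any permutations with $\sigma_0\cdots\sigma_{n-1}=1$ can occur. If $\ell(\sigma)$ denotes $d$ minus the number of cycles of $\sigma$, then
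\begin{equation}\label{eq:euler}
\chi(\Sigma)=2d-\sum_i\ell(\sigma_i).
\end{equation}

A \emph{labelled surface of degree $d$} is such a surface with an element of $G$ on each edge, so that the sides $1,\dots,n$ of each polygon read a flow $(f_1,\dots,f_n)$. The signed sum of these flows is a relation $r$ of degree at most $d$. Conversely, every relation of degree $d$ arises in this way, by matching sides of the same type and label.

The labels define a map $\Sigma\to BG$. Triangulating each polygon from corner $0$ and comparing with \eqref{eq:pi}, we see that its class is $\eta\pi(r)$. If $\Sigma$ is connected, every homomorphism $\pi_1(\Sigma)\to G$ comes from a labelling: fix a spanning tree, and label each edge by the image of the corresponding loop.

\begin{prop}\label{prop:surface}
Let $D\geq2$ and $k=\lfloor(n-2)(D-1)/2\rfloor$. Then $\eta\pi\big((L_n)_{\leq D}\big)=H^{(k)}(G)$. Moreover, this group is generated by classes of labelled surfaces of degree at most $\min(D,2\gamma(G)+1)$ in which different polygons have different pairs $(f_1,f_2)$.
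\end{prop}
\begin{proof}
Since $\ell(\sigma_i)\leq d-1$, a connected labelled surface of degree $d$ has genus at most $(n-2)(d-1)/2$ by \eqref{eq:euler}. Applying this to each component gives the inclusion $\subset$.

The group $H^{(k)}(G)$ is generated by classes $\alpha$ that are represented in some genus $j$ with $1\leq j\leq k$ and do not lie in $H^{(j-1)}(G)$. Necessarily $j\leq\gamma(G)$. Fix such a class. Put $d=\min(D,2j+1)$ and $e=2j-(d-1)$, so that $d\geq2$ and $0\leq e\leq(n-3)(d-1)$.

Choose a $d$-cycle $\sigma_2$ and permutations $\sigma_3,\dots,\sigma_{n-1}$ with $\sum_{i\geq3}\ell(\sigma_i)=e$. The product $\sigma_2\cdots\sigma_{n-1}$ is even, as $d-1+e=2j$. Every even permutation of $d$ letters is a product of two $d$-cycles (Gleason; see \cite{Be}). So we can choose $d$-cycles $\sigma_0,\sigma_1$ with $\sigma_0\cdots\sigma_{n-1}=1$. The resulting surface is connected, has genus $j$ by \eqref{eq:euler}, and has a single vertex $V_i$ of each type $i=0,1,2$. Label it so that its class is $\alpha$.

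Around $V_1$, the $d$ edges of type $1$ alternate with the $d$ edges of type $2$. Two edges of type $1$ form a simple closed curve through $V_0$ and $V_1$. It is nonseparating, because two suitable edges of type $2$ form a closed curve that crosses it exactly once. Suppose that the two edges of type $1$ had the same label. Then the curve would be null-homotopic in $BG$. Cutting along it and attaching two discs would represent $\alpha$ in genus $j-1$, a contradiction.

Hence the edges of type $1$ have distinct labels. The same argument applies to the edges of type $2$. The $2d$ polygons correspond to the $2d$ pairs of consecutive edges at $V_1$, so their pairs $(f_1,f_2)$ are distinct.
\end{proof}

\begin{thm}\label{thm:claw}
Let $D\geq4$ if $n=3$, and $D\geq2$ if $n\geq4$. Put $k=\lfloor(n-2)(D-1)/2\rfloor$. Then
\[
L_n/(L_n)_{\leq D}\simeq H_2(G)/H^{(k)}(G).
\]
There is an absolute constant $\g_0$ such that, if $\g\geq\g_0$ and $k\geq\gamma(G)$, then $L_n$ has a basis of relations of degree at most $D$.
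\end{thm}
\begin{proof}
By Proposition \ref{prop:eta} and Lemma \ref{lem:claw}, the map $\eta\pi$ is surjective and its kernel lies in $(L_n)_{\leq D}$. Proposition \ref{prop:surface} now gives the isomorphism.

Assume $k\geq\gamma:=\gamma(G)$. The lattice $L_{n+1}$ is obtained from $L_n$ by adding quadrics to a basis. Also, the hypotheses hold for $n_0=\max(4,2\gamma+2)$ leaves and every $D\geq2$. So we may assume $n\leq n_0$.

The Schur multiplier of a group of order $p^m$ has order at most $p^{m(m-1)/2}$ \cite{Gr}. Since $H_2(G)$ is generated by the images of the multipliers of the Sylow subgroups, one for each prime, $\log_2|H_2(G)|\leq\lambda^2$. Hence $H_2(G)$ is generated by the classes of $h\leq\lambda^2$ labelled surfaces as in Proposition \ref{prop:surface}. Let $v_1,\dots,v_h$ be their relations. By Proposition \ref{prop:gamma}, the expansion \eqref{eq:pi} of each $\pi(v_j)$ has at most $4n(2\gamma+1)=O(\log\g)$ terms.

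For $c\in G$, replace $(f_1,f_2)$ by $(f_1c,c^{-1}f_2)$ in all polygons of the $j$-th surface. This does not change the induced homomorphism on the fundamental group based at a vertex of type $0$, so it preserves the class. In \eqref{eq:pi} it changes only the leading terms $[f_1,f_2]$, and these remain distinct.

Fix one polygon of the $j$-th surface. Its leading term $\phi_j$ takes $\g$ different values as $c$ varies. For $j=1,\dots,h$ in turn, choose $c$ so that $\phi_j$ differs from the nonleading terms of $\pi(v_j)$ and from all terms of $\pi(v_i)$ with $i<j$. Only $O(\log^3\g)$ values of $c$ are excluded, so this is possible for large $\g$.

The matrix of coefficients of the $\phi_j$ in the $\pi(v_i)$ is now triangular, with diagonal entries $\pm1$. Thus the $\pi(v_j)$ are a basis of a direct summand of $L_3$. Proposition \ref{prop:key} completes them to a basis of $L_3$ by basic quartics. This settles $n=3$. For $n\geq4$, lift these quartics to quadrics by Lemma \ref{lem:claw}. The lifts, the $v_j$ and a quadratic basis of $\ker\pi$ form a basis of $L_n$.
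\end{proof}

\section{Conclusion}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $G$ be a finite group and $T$ a tree. Let $n_1,\dots,n_m$ be the valencies of the interior nodes, and let $\nu$ be the smallest of them. Let $D\geq4$ if $\nu=3$, and $D\geq2$ if $\nu\geq4$. Then the invariants of degree at most $D$ define in $U$ a disjoint union of
\[
\prod_{i=1}^m\big[H_2(G):H^{(k_i)}(G)\big],\qquad k_i=\left\lfloor\frac{(n_i-2)(D-1)}2\right\rfloor,
\]
translates of $X\cap U$. In particular, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\nu-2)(D-1)\geq2\gamma(G)$;
\item[(b)] the invariants of degree at most $D$ define $X$ in $U$.
\end{enumerate}
If $|G|\geq\g_0$, where $\g_0$ is an absolute constant, or if $G$ is abelian, they are also equivalent to:
\begin{enumerate}
\item[(c)] $X$ is a complete intersection in $U$ of binomials of degree at most $D$.
\end{enumerate}
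\end{thm}
\begin{proof}
Cut $T$ along all its interior edges. Lemma \ref{lem:join} and Theorem \ref{thm:claw} give $L/L_{\leq D}\simeq\bigoplus_iH_2(G)/H^{(k_i)}(G)$. This proves the first assertion and the equivalence of (a) and (b). Clearly (c) implies (b).

Assume (a). If $|G|\geq\g_0$, each $L_{n_i}$ has a basis of degree at most $D$ by Theorem \ref{thm:claw}. If $G$ is abelian, the same holds by Propositions \ref{prop:abtripod} and \ref{prop:abclaw} and Lemma \ref{lem:seed}. Lemma \ref{lem:join} combines these bases with quadrics into a basis of $L$.
\end{proof}

\begin{cor}\label{cor:growth}
For every finite group and every tree, the invariants of degree at most $2\sqrt{\log_2|G|}+2$ define $X$ in $U$. There is an absolute constant $C$ such that $X$ is always a complete intersection in $U$ of binomials of degree at most
\[
\max\big(C,\ 2\sqrt{\log_2|G|}+2\big).
\]
For infinitely many groups, the invariants of degree at most $2\sqrt{\log_2|G|}-1$ do not define $X$ in $U$ for any tree with a trivalent node.
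\end{cor}
\begin{proof}
Take $D=\max(4,2\gamma(G)+1)$ and use Proposition \ref{prop:gamma}. For each of the finitely many groups of order less than $\g_0$, fix any basis of $L_3$. By Lemmas \ref{lem:join} and \ref{lem:claw}, copies of it together with quadrics give a basis for every tree. This defines $C$. Finally, the groups in Proposition \ref{prop:gamma} satisfy $2\gamma(G)+1\geq2s+1=2\sqrt{\log_2|G|+2}-1$.
\end{proof}

\begin{cor}
If $T$ has a trivalent node, the invariants of degree at most $4$ define $X$ in $U$ if and only if $B_0(G)=0$. For every finite group and every tree, some $\codim X$ binomials of degree at most $4$ define $X$ on an open neighbourhood of $X\cap U$.
\end{cor}
\begin{proof}
The first claim is the case $\nu=3$, $D=4$ of Theorem \ref{thm:main}. For the second, $L_{\leq4}$ has finite index in $L$. Choose $\codim X$ independent relations of degree at most $4$, and remove from $U$ the other translates of $X\cap U$ on which their binomials vanish.
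\end{proof}

In the setting of Theorem \ref{thm:old}, the number of equations of each degree can be made optimal.

\begin{thm}\label{thm:abelian}
Let $G$ be abelian, and let $T$ have $t$ trivalent nodes. There is an explicit set $B$ of $\dim X+1$ flows such that $X$ is a complete intersection in $U_B\supset U$ of explicit binomials. Exactly $t(\g-1)(\g-2)$ of them are cubics, and the others are quadrics. Conversely, if $X$ is an irreducible component of the zero set of some homogeneous polynomials, then at least $t(\g-1)(\g-2)$ of them have degree $3$ or more.
\end{thm}
\begin{proof}
The first part follows from Propositions \ref{prop:abtripod} and \ref{prop:abclaw} and Lemmas \ref{lem:linked} and \ref{lem:seed}. By Remark \ref{rem:noquadrics}, Proposition \ref{prop:abclaw} and Lemma \ref{lem:join}, the quotient $L/L_{\leq2}$ is a sum of $t$ copies of $L_3$. So all invariants of degree at most $2$ vanish on a torus in which $X\cap U$ has codimension $t(\g-1)(\g-2)$. The converse follows from Krull's height theorem.
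\end{proof}

\begin{rem}
For $\nu=3$, Theorem \ref{thm:main} does not extend to $D=3$. Take $G=\mathfrak S_3$, for which $H_2(G)=0$. In the surface of a cubic relation on the tripod, no two triangles share two sides. So each $\sigma_i$ is a $3$-cycle, and the surface is a torus with three vertices. After a substitution $f_i\mapsto c_{i-1}^{-1}f_ic_i$, all labels lie in an abelian subgroup. This subgroup is $\Z_3$, since smaller groups have no relations. Hence the cubics lie in the sum of four copies of the rank $2$ lattice of $\Z_3$, one for each flow of $\mathfrak S_3/\Z_3$. But $L_3$ has rank $20$.
\end{rem}

Two points are left open. We do not know whether (a) implies (c) for the nonabelian groups of order less than $\g_0$, and we have not computed $\g_0$. Also, when $\nu=3$ and $G$ is nonabelian with $B_0(G)=0$, the least degree in which $X$ is defined in $U$ is $3$ or $4$, and we have no general criterion to decide between them.

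\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
We use standard facts on $H_2$; see \cite[Chapters II--IV]{Br}. A central extension $1\to Z\to\tilde P\to P\to1$ determines a homomorphism $\varphi:H_2(P)\to Z$, and every homomorphism arises in this way. On the class of a surface given by an identity $\prod a_ib_ia_i^{-1}b_i^{-1}=1$, the value of $\varphi$ is the same product evaluated on lifts to $\tilde P$.

For the upper bound we may assume $N=\gamma(G)-1\geq0$. As $H_2(G)$ is generated by classes coming from Sylow subgroups, some Sylow $p$-subgroup $P$ has $H^{(N)}(P)\neq H_2(P)$. Choose a surjection $\varphi:H_2(P)\to\Z_p$ that vanishes on $H^{(N)}(P)$, and a corresponding extension $\tilde P$. A generator $z$ of the kernel lies in the commutator subgroup $\tilde P'$, but is not a product of $N$ commutators.

We now follow the character argument of Gallagher \cite{Ga}. By the formula of Frobenius, $z$ can be written as a product of $j$ commutators in $|\tilde P|^{2j-1}\sum_\chi\chi(z)\chi(1)^{1-2j}$ ways, where $\chi$ runs over the irreducible characters of $\tilde P$. This number is zero for $0\leq j\leq N$. Therefore
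\[
\sum_\chi\chi(1)\chi(z)\,F(\chi(1)^{-2})=0,\qquad\text{where } F(x)=\prod_{j=1}^N(p^{2j}x-1).
\]
The linear characters contribute $[\tilde P:\tilde P']F(1)$. Those of degrees $p,\dots,p^N$ contribute zero. Each remaining character contributes at most $\chi(1)^2$ in absolute value. Hence $|\tilde P'|\geq F(1)\geq\frac23p^{N(N+1)}$. Being a power of $p$, the order $|\tilde P'|$ is at least $p^{N(N+1)}$.

Since $H_2(P)\neq0$, the group $P$ is not cyclic, and $|\tilde P'|=p|P'|\leq|P|/p$. Thus $N(N+1)\leq\log_2\g-1$, which gives $(2\gamma(G)-1)^2<4\log_2\g$.

The examples come from an affine space of nonsingular alternating matrices; such spaces are studied in \cite{dSP}. Let $J=\{(i,j):1\leq i<j,\ i+j\leq2s+1\}$, so that $|J|=s^2$. Give $\tilde G=\mathbb F_2^{2s}\times\mathbb F_2^J$ the group law
\[
(x,c)(y,c')=\big(x+y,\ c+c'+(x_iy_j)_{(i,j)\in J}\big).
\]
Its commutators are the central elements $(x_iy_j-x_jy_i)_{(i,j)\in J}$. Let $z\in\mathbb F_2^J$ be the indicator of the pairs with $i+j=2s+1$. It is a product of $s$ commutators.

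A product of $k$ commutators is the restriction to $J$ of an alternating matrix of rank at most $2k$. An alternating matrix restricting to $z$ has ones on the antidiagonal and zeros above it, so its rank is $2s$. Hence $z$ is not a product of $s-1$ commutators. For $G=\tilde G/\{1,z\}$, the map $\varphi$ is therefore nonzero and vanishes on $H^{(s-1)}(G)$. So $\gamma(G)\geq s$, and $|G|=2^{s^2+2s-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheap}]
Iwaniec \cite{Iw} proved that a run of consecutive integers, each divisible by one of $r\geq2$ given primes, has length $O(r^2\log^2r)$. With the Chinese remainder theorem, this gives the following for large $k$.
\begin{quote}
(J) If one residue class is forbidden modulo each of at most $k^2$ primes, then some integer $c$ with $1\leq c\leq k^5$ avoids all the forbidden classes.
\end{quote}

We add basis vectors one at a time. Suppose that those chosen so far, including the $w_j$, have norm at most $k^8$ and are a basis of a direct summand $\Lambda_0$. Let $A=\Lambda/\Lambda_0$ have rank $m\geq1$. It is free and generated by the images of the $o_i$, so $m\leq k$.

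Consider one or two vectors of $\Lambda$ that have norm at most $k^8$ and are independent in $A$. Let $\Lambda_1$ be spanned by them and $\Lambda_0$. The torsion of $\Lambda/\Lambda_1$ embeds in that of $\Z^N/\Lambda_1$. Since $\rank\Lambda\leq2k$, Hadamard's inequality bounds its order by $k^{16k}$. Consequently there are at most $k^2$ primes $p$ for which these vectors become dependent in $A/pA$.

Choose $x$ among the $o_i$ with nonzero image in $A$. Let $\Pi$ be the set of primes $p$ for which $x$ vanishes in $A/pA$, so $|\Pi|\leq k^2$. For each $p$, at least $m$ of the $o_i$ are nonzero in $A/pA$. Hence, for any subset of $\Pi$, some $o_i$ is nonzero modulo at least a fraction $m/k$ of its primes. A greedy choice gives at most $1+2(k/m)\ln k$ of the $o_i$ such that, for each $p\in\Pi$, one of them is nonzero in $A/pA$.

Build a vector $y$ by starting from $0$ and adding a multiple $c\,o_i$ of each selected generator in turn. Choose $c$ by (J) so that, for each $p\in\Pi$, the new sum is nonzero in $A/pA$ unless both the old sum and $o_i$ vanish there. This forbids at most one class modulo $p$. At the end, $y$ is nonzero in $A/pA$ for all $p\in\Pi$. So there is no prime modulo which both $x$ and $y$ vanish.

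Suppose $m\geq2$. If $x,y$ are dependent in $A$, add to $y$ one more term $c\,o_i$ by the same rule, with $o_i$ independent of $x$ in $A$. Now $x,y$ are independent in $A$, and they remain so modulo all but at most $k^2$ primes. For each exceptional prime $p$, at most one class $c$ makes $y+cx$ vanish in $A/pA$. By (J), there is $1\leq c\leq k^5$ for which $y+cx$ is primitive in $A$. We take it as the next basis vector. Its norm, like that of $y$, is at most $(k+2)k^6\leq k^8$. By repeated doubling, it is computed with $O((k/m)\log^2k)$ operations.

Suppose $m=1$. Then $x$ and $y$ give coprime integers in $A\simeq\Z$, of absolute value at most $k^{16k}$. A B\'ezout combination with coefficients of at most this size generates $A$ and completes the basis. Including the computation of $y$, it costs $O(k\log^2k)$ operations.

Summing over $m=1,\dots,k$ gives $O(k\log^3k)$ operations in total.
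\end{proof}

\end{document}
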